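\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\KL}{\operatorname{KL}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cP{{\mathcal P}}
\def\cW{{\mathcal W}}
\def\vep{\varepsilon}
\def\TT{{\mathbb T}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\II{{\mathrm I}}

\title[Entropy and topological dimension of invariant sets]
{Entropy and topological dimension of invariant sets of toral automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hyperbolic automorphisms of the $d$-torus have closed invariant sets of every topological dimension up to $d-2$.
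We determine how much entropy a closed invariant set of given dimension must carry, for every totally irreducible
automorphism, hyperbolic or not. The answer is a sum of the strongest Lyapunov exponents. In particular, in the
hyperbolic case, a closed invariant set is totally disconnected whenever its entropy is smaller than the top
exponents of both the map and its inverse, and this threshold is optimal.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

The study of the closed invariant sets of Anosov diffeomorphisms began with questions of Smale, taken up by
Hirsch~\cite{Hir70} in 1970. Markov partitions provide a large supply of invariant Cantor sets. Invariant sets of positive
dimension are much harder to come by, because the dynamics stretches every continuum and tends to spread it over the whole
manifold. Even for linear maps of the torus, it took several years to decide that non-trivial examples exist.

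In this paper we compute the entropy that is needed for an invariant set to have a given topological dimension.
We first recall what is known about such sets.

\subsection{Invariant sets of toral automorphisms}

Let $A\in GL(d,\ZZ)$, $d\ge2$, act on $\TT^d=\RR^d/\ZZ^d$. By an \emph{invariant set} we mean a non-empty closed set
$X\subset\TT^d$ with $A(X)=X$. We denote by $\dim X$ its topological (covering) dimension and by $\htop(X)$ the topological
entropy of $A\mid X$.

Suppose that $A$ is hyperbolic. Hirsch, Williams (see~\cite{Hir70}) showed that no invariant set has dimension $d-1$, and
Bowen~\cite{Bow70} that minimal sets have dimension zero. Smale asked whether dimension one can occur. By Franks~\cite{Fra77}
and Ma\~n\'e~\cite{Man79}, the orbit closure of a non-constant smooth, or merely rectifiable, path contains a coset of a
non-trivial subtorus. Nevertheless, Hancock~\cite{Han78} answered Smale's question in the affirmative, and
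Przytycki~\cite{Prz80} obtained invariant sets of every dimension up to $d-2$.

\subsection{Dimension versus entropy}

Later work asked how small, or how regular, these sets can be. Irwin~\cite{Irw86} found the best H\"older exponent of a path
whose orbit closure is one-dimensional. Urba\'nski~\cite{Urb85} estimated the box dimension of continua with non-dense
orbits. Concerning entropy, an estimate of Fathi~\cite{Fat89} for the box dimension of hyperbolic sets implies that
\begin{equation}\label{eq.fathi}
\htop(X)\ge \tfrac12\,\chi_{\min}\dim X,
\end{equation}
where $\chi_{\min}$ is the smallest absolute value of a Lyapunov exponent of $A$.

The presence of the weakest exponent in \eqref{eq.fathi} is natural, since a continuum may lie along the weakly expanded
directions, and then its iterates grow slowly. To our knowledge, the optimal bound had not been determined. It turns out to
be governed by the \emph{strongest} exponents.

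\subsection{Statement of main results}

We call $A$ \emph{totally irreducible} if the characteristic polynomial of $A^n$ is irreducible over the rationals for every
$n\ge1$. Let $\RR^d=E^s\oplus E^c\oplus E^u$ be the splitting associated with the eigenvalues of modulus smaller than, equal
to and larger than $1$, and let $d_s$, $d_c$, $d_u$ be the dimensions of the three subspaces. Let
$$
\chi^u_1\ge\dots\ge\chi^u_{d_u}>0\qquad\text{and}\qquad\chi^s_1\ge\dots\ge\chi^s_{d_s}>0
$$
be the positive Lyapunov exponents of $A$ and of $A^{-1}$, respectively, counted with multiplicity. Set
$$
\sigma^u_j=\chi^u_1+\dots+\chi^u_j,\qquad \sigma^s_i=\chi^s_1+\dots+\chi^s_i,\qquad \sigma^u_0=\sigma^s_0=0 .
$$

\begin{main}\label{main.formula}
Let $A$ be a totally irreducible automorphism of $\TT^d$. For every integer $k$ with $d_c\le k\le d$,
$$
\inf\big\{\htop(X): X\text{ is an invariant set and }\dim X\ge k\big\}
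=\min_{i+j=k-d_c}\max\{\sigma^s_i,\sigma^u_j\},
$$
where $0\le i\le d_s$ and $0\le j\le d_u$.
\end{main}

Complex eigenvalues, repeated exponents and eigenvalues on the unit circle are all allowed. For $k\ge d-1$ the right-hand
side is the entropy of the whole torus, in agreement with the theorem of Hirsch, Williams. If $d=4$ and $d_s=d_u=2$, it equals
$\min\{\chi^s_1,\chi^u_1\}$ for $k=1$ and $\max\{\chi^s_1,\chi^u_1\}$ for $k=2$.

\begin{maincor}\label{main.anosov}
Let $g$ be an Anosov diffeomorphism of $\TT^d$ homotopic to a totally irreducible automorphism $A$. Then the formula in
Theorem~\ref{main.formula} holds for the invariant sets of $g$, with the exponents of $A$, and the infimum does not change if
one considers only transitive sets. In particular, every invariant set with entropy less than $\min\{\chi^s_1,\chi^u_1\}$ is
totally disconnected, and no larger number has this property.
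\end{maincor}

For example, let $A$ have characteristic polynomial $x^3-nx^2+(n+1)x-1$, with $n$ large. For invariant sets containing a
non-trivial continuum, \eqref{eq.fathi} gives a lower bound of order $1/n$ for the entropy, whereas the true threshold is
asymptotic to $\log n$.

Irreducibility cannot be dropped. If $A$ is the product of two hyperbolic automorphisms of $\TT^2$ with different entropies,
then one of the factors is an invariant surface with entropy less than $\min\{\chi^s_1,\chi^u_1\}$. We do not treat
reducible automorphisms here, nor do we decide when the infimum in Theorem~\ref{main.formula} is attained.

Most of the work goes into the lower bound for the entropy. In Section~\ref{s.slices} we prove a uniform estimate for the
slices of an invariant set along invariant subspaces. In Section~\ref{s.dimension} we combine it with the theorem of Hurewicz
on maps that lower dimension. Section~\ref{s.examples} contains the construction of sets with nearly optimal entropy, and the
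proofs of Theorem~\ref{main.formula} and Corollary~\ref{main.anosov}.

\section{Slices of invariant sets}\label{s.slices}

From now on $A$ is totally irreducible. Then every power of $A$ has simple eigenvalues and, by Kronecker's theorem, $E^s$ and
$E^u$ are non-trivial. The space $\RR^d$ is a direct sum of minimal invariant subspaces, which are lines or planes, and which
we call \emph{blocks}. Fix an inner product such that the blocks are orthogonal and $A$ is a similarity on each of them. Let
$\pi_W$ denote the orthogonal projection onto a subspace $W$, and write $P^s$, $P^c$, $P^u$ for the projections onto $E^s$,
$E^c$, $E^u$. Considering the components in $E^u$ and $E^s\oplus E^c$ separately, one sees that
\begin{equation}\label{eq.bowen}
|x|\le\delta\ \text{ and }\ |A^nx|\le\delta\quad\Rightarrow\quad |A^tx|\le2\delta\ \text{ for }0\le t\le n .
\end{equation}

Write $A\mid E^u=DR=RD$, with $D$ positive self-adjoint and $R$ orthogonal. Let $e^{\chi_-}$ and $e^{\chi_+}$ be the smallest
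and the largest eigenvalue of $D$. For $y\in E^u$, denote $|y|_m=|D^my|$. A subspace $W\subset E^u$ is \emph{graded} if it is
invariant under $D$. In that case $\pi_W$ commutes with $D$, and we set $\chi(W)=\log\det(D\mid W)$.

Let $K$ be the closure of the group generated by $R$. \emph{Throughout this section we assume that $K$ is connected}, so that
it is a torus, possibly trivial. This can always be achieved by replacing $A$ with a power.

Given an invariant set $X$, let $\tilde X$ be its pre-image in $[0,1]^d$. Let $W\subset E^u$ be a sum of blocks, possibly
$\{0\}$. For $y\in W$, let $N_n(W,y)$ be the largest cardinality of a set $F\subset\tilde X\cap\pi_W^{-1}(y)$ such that
$|P^uA^n(x-x')|\ge1$ for all distinct $x,x'\in F$. The goal of this section is:

\begin{theorem}\label{t.slices}
For every invariant set $X$ and every sum of blocks $W\subset E^u$,
$$
\limsup_{n\to\infty}\frac1n\log\sup_{y\in W}N_n(W,y)\le\max\{0,\ \htop(X)-\chi(W)\}.
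$$
\end{theorem}

The theorem is deduced in Section~\ref{ss.slices} from a statement about stationary processes, Proposition~\ref{p.main}.

\subsection{Entropy along the fibers of a projection}

We use $H$ for Shannon entropy and $\II$ for mutual information. Two elementary estimates will be used repeatedly. The first
follows from the concavity of entropy, and the second is Fano's inequality.
\begin{itemize}
\item[(E1)] If a probability vector dominates a vector with total mass at least $1-\delta$ and entries in $[0,e^{-a}]$, then
its entropy is at least $(1-\delta)a-1$.
\item[(E2)] Suppose that $\xi'$ confines $\xi$ to a list of $B$ values and, outside an event of probability $\delta$, to a
list of $b$ values. Then $H(\xi\mid\xi')\le\log(2b)+\delta\log B$.
\end{itemize}

A \emph{digit process} is a stationary process $(a_t,\kappa_t)_{t\in\ZZ}$ such that $a_t$ takes values in a finite set
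$\cA\subset\ZZ^d$, and $\kappa_t\in K$ satisfies $\kappa_{t+1}=R\kappa_t$. The law of $\kappa_t$ is necessarily the Haar
measure. Let $\cP_t$ be the $\sigma$-algebra generated by $\kappa_0$ and $(a_s)_{s<t}$, and denote
$$
\alpha_n=(a_0,\dots,a_{n-1})\qquad\text{and}\qquad \ell_n=\sum_{t=0}^{n-1}A^{n-1-t}a_t\in\ZZ^d .
$$
We say that the process is \emph{reduced} if $\liminf_n\frac1nH(\alpha_n\mid\ell_n,\kappa_0)=0$.

To each graded subspace $W$ we associate the stationary sequence
$$
z_t=z_t^W=\pi_W\,\kappa_t^{-1}\sum_{s=0}^\infty A^{-s-1}P^ua_{t+s}.
$$
Fix a bound $r_0$ for the norm of the series on the right-hand side. The role of $\kappa_t$ is to cancel the rotation:
\begin{equation}\label{eq.recursion}
z_{t+1}=Dz_t-\pi_W\kappa_{t+1}^{-1}P^ua_t,
\end{equation}
and, consequently,
\begin{equation}\label{eq.decomposition}
z_0=U_n+D^{-n}z_n,\qquad\text{where}\quad U_n=D^{-n}\pi_W\kappa_n^{-1}P^u\ell_n .
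\end{equation}
Define
$$
h=H(a_0\mid\cP_0),\qquad f(W)=H(a_0\mid\cP_0,z^W_0),\qquad p(W)=h-f(W).
$$
The \emph{fiber entropy} $f(W)$ is a symbolic version of the partial entropy of Ledrappier, Young~\cite{LY85}, and $p(W)$
corresponds to the projection entropy of Feng, Hu~\cite{FH09}.

By the chain rule, the limit of $\frac1nH(\alpha_n\mid\kappa_0)$ may be computed by conditioning either on the past or on the
future. Moreover, \eqref{eq.recursion} shows that $(\cP_t,z_t)$ and $(\cP_0,z_0,\alpha_t)$ generate the same $\sigma$-algebra.
Therefore,
\begin{equation}\label{eq.chain}
\begin{gathered}
H(\alpha_n\mid\kappa_0)=nh+o(n),\qquad H\big(\alpha_n\mid\kappa_0,(a_t)_{t\ge n}\big)=nh,\\
H(\alpha_n\mid\cP_0,z_0^W)=nf(W).
\end{gathered}
\end{equation}

A \emph{predictor} with memory $k$ is a family of positive probability vectors $\psi(\,\cdot\mid w,\kappa,\zeta)$ on $\cA$,
indexed by $(w,\kappa,\zeta)\in\cA^k\times K\times E^u$, such that $\log\psi$ is bounded and uniformly continuous. We
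abbreviate $\psi_t(\zeta)=\psi(a_t\mid a_{t-k},\dots,a_{t-1},\kappa_t,\zeta)$.

\begin{lemma}\label{l.predictor}
$f(W)$ is the infimum of $\EE[-\log\psi_0(z_0^W)]$ over all predictors.
\end{lemma}

\begin{proof}
Every such expectation is at least $f(W)$, by Jensen's inequality. Conversely, by the martingale theorem,
$H(a_0\mid a_{-k},\dots,a_{-1},\kappa_0,z_0^W)$ is close to $f(W)$ if $k$ is large. Mix the corresponding conditional
distribution of $a_0$ with a small multiple of the uniform distribution. Then approximate it in $L^1$ by a uniformly
continuous family of probability vectors with the same positive lower bound. Both steps increase the expectation by
arbitrarily small amounts.
\end{proof}

\subsection{Main proposition}

\begin{proposition}\label{p.main}
Consider an ergodic reduced digit process and a graded subspace $W$. If $f(W)>0$ then $p(W)\ge\chi(W)$.
\end{proposition}

Inequalities in the opposite direction, bounding the difference between the total and the partial entropy by the transverse
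expansion, are due to Ledrappier, Young~\cite{LY85}; see Viana, Yang~\cite{VY17} for weak-unstable foliations. The present
direction belongs to the circle of ideas initiated by Hochman~\cite{Hoc14}, who treated self-similar measures on the line.
Jordan, Rapaport~\cite{JR21} extended his theorem to ergodic measures, using the work of Shmerkin~\cite{Shm19}.
Rapaport~\cite{Rap23} dealt with Bernoulli measures for diagonal systems with distinct exponents.

We need dependent digits, rotations and repeated exponents at the same time, and so we give a complete proof. The way we use
exponential separation comes from~\cite{Hoc14}. The non-conformal partitions and the induction on the dimension come
from~\cite{Rap23}. In place of an inverse theorem for convolutions, we show that the law of $z_0$ is nearly periodic at a
positive proportion of the scales. This step is a finitary form of an argument familiar in measure rigidity
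(Katok, Spatzier~\cite{KS96}): a measure that looks the same from two nearby points is invariant under a translation.

\subsection{Auxiliary lemmas}

The first lemma is where total irreducibility is used. Its proof is given in Appendix~\ref{app.separation}.

\begin{lemma}\label{l.separation}
Let $W\neq\{0\}$ be graded. Given $c_0>0$ there is $c_1>0$ such that the set of $\kappa\in K$ satisfying
$$
|\pi_W\kappa^{-1}P^u\ell|\ge e^{-c_1n}\quad\text{for all $\ell\in\ZZ^d$ with $0<|\ell|\le e^{c_0n}$}
$$
has Haar measure converging to $1$ as $n\to\infty$.
\end{lemma}

The second one says that $p(W)$ controls the concentration of $z_0^W$, uniformly in $W$. Let $\rho=2\sqrt d$. A Borel subset
of $E^u$ is \emph{$m$-small} if its diameter for $|\cdot|_m$ is at most $\rho$.

\begin{lemma}\label{l.concentration}
Consider an ergodic digit process. Let $\cW$ be a compact family of graded subspaces and $\varphi:\cW\to\RR$ be a continuous
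function with $\varphi\le p$. Given $\vep>0$, for every large $L$ there is an event $G$ with $\PP(G)>1-\vep$ such that, almost
surely,
$$
\PP\big(G\cap\{z_0^W\in T\}\mid\cP_0\big)\le e^{-L(\varphi(W)-\vep)}
$$
for all $W\in\cW$ and all $L$-small sets $T\subset W$.
\end{lemma}

\begin{proof}
Let $\delta=\vep/6$ and fix $W_0\in\cW$. Take a predictor with $\EE[-\log\psi_0(z_0^{W_0})]\le f(W_0)+\delta$. Let $G(W_0)$ be
the event that
$$
\prod_{t=0}^{L-1}\PP(a_t\mid\cP_t)\le e^{-L(h-\delta)}
\qquad\text{and}\qquad
\prod_{t=0}^{L-1}\psi_t(z_t^{W_0})\ge e^{-L(f(W_0)+2\delta)} .
$$
By the ergodic theorem, its probability goes to $1$ as $L\to\infty$. Since $|z_t^W-z_t^{W_0}|\le r_0\|\pi_W-\pi_{W_0}\|$,
there is a neighborhood of $W_0$, independent of $L$, on which $|\log\psi_t(z_t^W)-\log\psi_t(z_t^{W_0})|\le\delta$ and
$\varphi(W)\le\varphi(W_0)+\delta$.

Take $W$ in this neighborhood, an $L$-small set $T\subset W$ and a point $\zeta_0\in T$. Fix the values of $\kappa_0$ and
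$(a_s)_{s<0}$. Every word $(a_0,\dots,a_{L-1})$ determines points $\zeta_1,\dots,\zeta_{L-1}$ through the recursion
\eqref{eq.recursion}, and $\zeta_t$ depends only on $a_0,\dots,a_{t-1}$. Hence the products $\prod_{t<L}\psi_t(\zeta_t)$ add
up to $1$ over all words. If $z_0^W\in T$ then
$$
|z^W_t-\zeta_t|=|D^t(z_0^W-\zeta_0)|\le\rho\, e^{-(L-t)\chi_-}.
$$
So, by uniform continuity, $\prod_{t<L}\psi_t(\zeta_t)\ge e^{-L(f(W_0)+4\delta)}$ on $G(W_0)\cap\{z_0^W\in T\}$, provided
$L$ is large. It follows that at most $e^{L(f(W_0)+4\delta)}$ words occur on this event. Each of them has conditional
probability at most $e^{-L(h-\delta)}$. Thus the conditional probability of the event is at most
$e^{-L(p(W_0)-5\delta)}\le e^{-L(\varphi(W)-\vep)}$. To finish, cover $\cW$ by finitely many such neighborhoods and intersect
the corresponding events.
\end{proof}

\subsection{Proof of Proposition~\ref{p.main}}

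We argue by induction on $q=\dim W$, the case $q=0$ being trivial. Write $f=f(W)$, $p=p(W)$, $\chi=\chi(W)$ and $Z=z_0^W$.
Given a unit eigenvector $v\in W$ of $D$, with eigenvalue $e^{\chi_v}$, let $W_v=W\cap v^\perp$. This subspace is graded, and
$z_0^{W_v}$ is a function of $Z$. So $f(W_v)\ge f>0$, and the induction hypothesis gives $p(W_v)\ge\chi-\chi_v$. We will apply
Lemma~\ref{l.concentration} to the compact family formed by $W$ and all the $W_v$, with
$$
\varphi(W)=p\qquad\text{and}\qquad\varphi(W_v)=\chi-\chi_v .
$$

Choose orthonormal coordinates on $W$ in which $D$ is diagonal, with entries $e^{\chi_1},\dots,e^{\chi_q}$. Let $\theta$ be
uniformly distributed in $[0,1]^q$ and independent of the process. Let $\cD_m$ be the partition of $W$ by the grid of
half-open boxes that has a vertex at $\theta$ and whose $i$th side is the power of $2$ in $[e^{-m\chi_i},2e^{-m\chi_i})$.
These partitions are nested and the cells of $\cD_m$ are $m$-small. Each of them contains at most $2^qe^{j\chi}$ cells of
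$\cD_{m+j}$. A set of $|\cdot|_m$-diameter at most $r$ meets at most $(\lceil r\rceil+1)^q$ cells of $\cD_m$. We denote by
$[y]_m$ the cell of $\cD_m$ that contains $y$, and by $\lambda^I$ the normalized restriction of a measure $\lambda$ to a set
$I$.

In the rest of this proof, $\theta$ is adjoined to every $\cP_t$, and \emph{all laws, entropies and mutual informations are
conditional on $(\kappa_0,\theta)$}. The symbols $\PP$ and $\EE$ include the average over $(\kappa_0,\theta)$. The constants
in $O(\cdot)$ depend only on $A$, $\cA$ and $W$. Let $\nu$ be the law of $Z$.

\subsubsection*{Entropy estimates}
Apply Lemma~\ref{l.concentration} at time $k$. Together with \eqref{eq.decomposition} and (E1), it gives
\begin{equation}\label{eq.lower}
H([Z]_{k+L}\mid\cP_k)\ge Lp-o(L)\quad\text{as $L\to\infty$, uniformly in $k\ge0$.}
\end{equation}
By \eqref{eq.decomposition}, we also have $H([Z]_m\mid\alpha_m)=O(1)$. Hence, using \eqref{eq.chain},
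$$
H([Z]_m)=H(\alpha_m)-H(\alpha_m\mid[Z]_m)+O(1)\le mh-mf+o(m).
$$
Combining this with the case $k=0$ of \eqref{eq.lower}, we get
\begin{equation}\label{eq.growth}
H([Z]_m)=mp+o(m).
\end{equation}

From now on, $n$ goes to infinity along a sequence such that $H(\alpha_n\mid\ell_n)=o(n)$. Write $\alpha=\alpha_n$, $U=U_n$
and $Y=D^{-n}z_n$, so that $Z=U+Y$. Given $\kappa_0$, the vector $U=U(\alpha)$ is a function of the word $\alpha$. The
possible values of $\ell_n$ have norm $e^{O(n)}$. So, by Lemma~\ref{l.separation}, there is an integer $C\ge2$ such that,
for $\kappa_0$ outside a set of measure $o(1)$, distinct values of $\ell_n$ give rise to distinct cells $[U]_{Cn}$. Thus
$H(\alpha\mid[U]_{Cn})=o(n)$. Since $H(\alpha\mid Z)\ge nf$ and $H([U]_n\mid Z)=O(1)$, it follows that
\begin{equation}\label{eq.spread}
H\big([U]_{Cn}\mid[U]_n,Z\big)\ge nf-o(n).
\end{equation}
On the other hand, we claim that
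\begin{equation}\label{eq.information}
\II(\alpha;Y)=o(n)\qquad\text{and}\qquad \II\big(\alpha;[Z]_{2Cn}\mid[Z]_n\big)=o(n).
\end{equation}
The first relation follows from \eqref{eq.chain}, as $Y$ is a function of $\kappa_0$ and $(a_t)_{t\ge n}$. For the second one,
\eqref{eq.growth} gives $H([Z]_{2Cn}\mid[Z]_n)=(2C-1)np+o(n)$, whereas \eqref{eq.lower} gives
$$
H\big([Z]_{2Cn}\mid[Z]_n,\alpha\big)\ge H([Z]_{2Cn}\mid\cP_n)-O(1)\ge(2C-1)np-o(n).
$$

\subsubsection*{Periodic cells}
Fix an integer $b$ with $bf/C\ge2(q+1)\log2$, and let
$$
c=\frac{bf}{6C(b\chi+q\log2)}>0.
$$
These two constants do not depend on any of the parameters to be chosen later. Consider integers $N\ge M\ge1$ and let
$\eta=e^{-M\chi_-/2}$.

Let $I\in\cD_m$ be a cell with $\nu(I)>0$. For each word $\beta\in\cA^n$, let $\tau_\beta$ be the law of $Y$ translated by
$U(\beta)$. We say that $\beta$ is \emph{adapted} to $I$ if $\tau_\beta(I)>0$ and the measures $\tau_\beta^I$ and $\nu^I$
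differ by at most $\eta$ on every union of cells of $\cD_{m+N}$. We say that $I$ is \emph{split} if there are words $\beta$
and $\beta'$ adapted to $I$ such that $w=U(\beta')-U(\beta)$ satisfies
\begin{equation}\label{eq.w}
|w|_{m+M}\le\rho\qquad\text{and}\qquad|w|_{m+M+b}>1 .
\end{equation}
Let $\partial I$ be the union of the cells of $\cD_{m+N}$ inside $I$ whose $|\cdot|_{m+M}$-distance to $W\setminus I$ is at
most $\rho$. We call $I$ \emph{periodic} if it is split and $\nu^I(\partial I)\le\eta$.

\begin{lemma}\label{l.many}
If $M$ is large and $N\ge M$ then, for every large $n$ in our sequence, the average of $\PP([Z]_m\text{ is periodic})$ over
$n\le m<Cn$ is at least $c$.
\end{lemma}

\begin{proof}
Given probability measures $\lambda$ and $\lambda'$ on $W$, let $\KL_j(\lambda\,\|\,\lambda')$ be their relative entropy on
the partition $\cD_j$. This is non-negative and non-decreasing in $j$, and
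$$
\KL_{m+N}(\lambda\,\|\,\lambda')-\KL_m(\lambda\,\|\,\lambda')
=\sum_{I\in\cD_m}\lambda(I)\KL_{m+N}\big(\lambda^I\,\|\,(\lambda')^I\big).
$$
Let $\lambda_\alpha$ be the law of $Z$ given $\alpha$. For every $j$, we have
$\EE\KL_j(\lambda_\alpha\,\|\,\tau_\alpha)\le\II(\alpha;Y)$ and $\EE\KL_j(\lambda_\alpha\,\|\,\nu)=\II(\alpha;[Z]_j)$. Summing
over $m$ and using \eqref{eq.information}, we find that, for fixed $N$,
$$
\sum_{m=n}^{Cn-1}\EE\Big[\KL_{m+N}\big(\lambda_\alpha^{[Z]_m}\,\|\,\tau_\alpha^{[Z]_m}\big)
+\KL_{m+N}\big(\lambda_\alpha^{[Z]_m}\,\|\,\nu^{[Z]_m}\big)\Big]=o(n).
$$
By Pinsker's inequality, the probability that $\alpha$ is not adapted to $[Z]_m$ goes to zero on average over $m$. In
particular, this average is at most $c$ for large $n$.

Next, $H([U]_{k+1}\mid[U]_k,Z)=O(1)$ for every $k$. So \eqref{eq.spread} implies that, for large $n$, the average over $m$ of
$H([U]_{m+M+b}\mid[U]_{m+M},Z)$ is at least $bf/C$. Suppose that $I$ is not split. Then the points $U(\beta)$, with $\beta$
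adapted to $I$, that lie in a given cell of $\cD_{m+M}$ form a set of $|\cdot|_{m+M+b}$-diameter at most $1$. That set meets
at most $2^q$ cells of $\cD_{m+M+b}$. By (E2),
$$
H\big([U]_{m+M+b}\mid[U]_{m+M},Z\big)\le(q+1)\log2+(b\chi+q\log2)\,\delta_m ,
$$
where $\delta_m$ is the probability that $[Z]_m$ is split or $\alpha$ is not adapted to $[Z]_m$. By the choice of $b$, the
average of $\delta_m$ is at least $3c$. So $[Z]_m$ is split with average probability at least $2c$.

Finally, if $Z\in\partial[Z]_m$ then, for some $i$, the $i$th coordinate of $Z$ is within $2\rho e^{-(m+M)\chi_i}$ of the
grid, whose spacing is at least $e^{-m\chi_i}$. Since $\theta$ is uniform and independent of $Z$, this has probability
$O(e^{-M\chi_-})=O(\eta^2)$. By Markov's inequality, $\nu^{[Z]_m}(\partial[Z]_m)>\eta$ with probability $O(\eta)$, which is
less than $c$ if $M$ is large.
\end{proof}

The next lemma justifies the terminology.

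\begin{lemma}\label{l.coupling}
Let $I\in\cD_m$ be periodic and $w$ be as in \eqref{eq.w}. Then there are random points $\xi$ and $\xi'$, both with law
$\nu^I$, such that $|\xi'-\xi-w|_{m+N}\le2\rho$ with probability at least $1-4\eta$.
\end{lemma}

\begin{proof}
The measure $\tau_{\beta'}$ is the translate of $\tau_\beta$ by $w$. So the translate of $\tau_\beta^I$ by $w$ is
$\tau_{\beta'}^{I+w}$. The total variation distance between the two normalized restrictions $\tau_{\beta'}^{I+w}$ and
$\tau_{\beta'}^I$ is
$$
\max\big\{\tau_{\beta'}^{I+w}\big((I+w)\setminus I\big),\ \tau_{\beta'}^I\big(I\setminus(I+w)\big)\big\}
\le\max\big\{\tau_\beta^I(\partial I),\tau_{\beta'}^I(\partial I)\big\}\le2\eta .
$$
Moreover, $\nu^I$ can be coupled with $\tau_\beta^I$, and with $\tau_{\beta'}^I$, in such a way that the two points lie in the
same cell of $\cD_{m+N}$ with probability at least $1-\eta$. It suffices to compose these three couplings.
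\end{proof}

\subsubsection*{Regular cells}
Fix $\vep\in(0,1)$ and a large integer $L$. Let $G_k$ be the event in Lemma~\ref{l.concentration} shifted to time $k$, and let
$\nu_k\le\nu$ be the measure defined by $\nu_k(T)=\PP(G_k\cap\{Z\in T\}\mid\kappa_0,\theta)$. For $I\in\cD_k$, let $I^+$ be
the closed $2r_0$-neighborhood of $I$ for $|\cdot|_k$. We call $I$ \emph{regular} if $\nu(I)>0$,
$$
\nu_k(I)\ge(1-\sqrt\vep)\,\nu(I)\qquad\text{and}\qquad\nu(I^+)\le e^{\vep L}\nu(I).
$$
We have $\PP(G_k)>1-\vep$ and $\sum_I\nu(I^+)=O(1)$. So, by Markov's inequality, if $L$ is large then
\begin{equation}\label{eq.regular}
\PP([Z]_k\text{ is regular})\ge1-2\sqrt\vep\quad\text{for every }k\ge0 .
\end{equation}

Given $\cP_k$, the point $Z$ lies in the $|\cdot|_k$-ball of radius $r_0$ around $U_k$. If this ball meets $I$ then
$Z\in I^+$. Hence, given $(\kappa_0,\theta)$, the ball meets $I$ with probability at most $\nu(I^+)$. Integrate the estimate of
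Lemma~\ref{l.concentration} over that event. We find that, for regular $I$, the measure $\nu'_I=(\nu_k\mid I)/\nu(I)$
satisfies
\begin{equation}\label{eq.tubes}
\nu'_I(T)\le e^{-L(p-2\vep)}\qquad\text{and}\qquad\nu'_I\big(\pi_{W_v}^{-1}(T')\big)\le e^{-L(\chi-\chi_v-2\vep)}
\end{equation}
for every $v$ and all $(k+L)$-small sets $T\subset W$ and $T'\subset W_v$. Note that $\nu'_I\le\nu^I$, and that $\nu'_I$ has
mass at least $1-\sqrt\vep$.

Now let $I\in\cD_m$ and $k\ge m$. Denote by $H_k(I)$ the entropy of $\cD_{k+L}$ given $\cD_k$ for the measure $\nu^I$, and by
$\omega_k(I)$ the $\nu^I$-mass of the regular cells of $\cD_k$. The first inequality in \eqref{eq.tubes} and (E1) give
\begin{equation}\label{eq.always}
H_k(I)\ge\omega_k(I)(1-\sqrt\vep)L(p-2\vep)-1 .
\end{equation}
We are going to see that, inside periodic cells, $p$ may be replaced with $\chi$.

\begin{lemma}\label{l.gain}
Suppose that $M$ is large depending on $L$, and $N$ is large depending on $M$. Let $I\in\cD_m$ be periodic. Then all but
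$O(L)$ of the integers $k\in[m+M-L^2,m+M)$ satisfy
\begin{equation}\label{eq.gain}
H_k(I)\ge\omega_k(I)(1-\sqrt\vep)L(\chi-2\vep)-O(1).
\end{equation}
\end{lemma}

\begin{proof}
We take $M>L^2$, so that $k>m$. Let $w$ be as in \eqref{eq.w}. Decompose it along the eigenspaces of $D$ and let $w_*$ be a
component with the largest $|\cdot|_k$-norm. Consider the conditions
\begin{equation}\label{eq.dominant}
|w_*|_{k+L}\le1\qquad\text{and}\qquad|w-w_*|_{k+L}\le|w_*|_k .
\end{equation}
By \eqref{eq.w}, the first one can only fail if $m+M-k=O(L)$. The second one can only fail if two non-zero components have
$|\cdot|_k$-norms within a factor $qe^{L\chi_+}$ of each other. The logarithm of the ratio of these norms is an affine
function of $k$, whose slope is the difference of two distinct exponents. So \eqref{eq.dominant} holds for all but $O(L)$
values of $k$. Fix one such value and let $v=w_*/|w_*|$.

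Let $J_0=\lceil1/|w_*|_k\rceil$. By \eqref{eq.w}, $J_0\le J_*=1+qe^{(L^2+b)\chi_+}$, a bound which does not involve $M$ or
$N$. For $0\le j<J_0$ we have $|jw_*|_k\le1$ and $|j(w-w_*)|_{k+L}\le1$.

Let $\xi_0,\xi_1,\dots$ be a stationary Markov chain such that every $(\xi_j,\xi_{j+1})$ is distributed as the pair in
Lemma~\ref{l.coupling}. Let $J$ be uniform in $\{0,\dots,J_0-1\}$ and independent of the chain, and define
$$
V=\xi_0+Jw_* .
$$
Both $\xi_0$ and $\xi_J$ have law $\nu^I$. Take $N$ so large that $2\rho J_*e^{-(N-M-L)\chi_-}\le1$. Then
$|\xi_J-V|_{k+L}\le2$ outside an event of probability $4\eta J_*$. The cell $[V]_{k+L}$ takes at most $e^{(M+L)\chi+O(1)}$
values, and $\eta$ decays exponentially with $M$. So (E2) gives $H([V]_{k+L}\mid[\xi_J]_{k+L})=O(1)$, if $M$ is large. We
also have $H([\xi_0]_k\mid[V]_{k+L})=O(1)$, because $|V-\xi_0|_k\le1$. Therefore,
\begin{equation}\label{eq.V}
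\begin{aligned}
H_k(I)=H([\xi_J]_{k+L})-H([\xi_0]_k)&\ge H([V]_{k+L})-H([\xi_0]_k)-O(1)\\
&\ge H\big([V]_{k+L}\mid[\xi_0]_k\big)-O(1).
\end{aligned}
\end{equation}

Condition on $[\xi_0]_k$ being a given regular cell $I'$. Then the law of $V$ dominates the convolution of $\nu'_{I'}$ with
the law of $Jw_*$. Let $T\in\cD_{k+L}$ and $y\in W$. There are at most $(\rho+1)/|w_*|_{k+L}$ integers $j$ with
$y+jw_*\in T$, and there are none unless $\pi_{W_v}(y)\in\pi_{W_v}(T)$. Since $J_0|w_*|_{k+L}\ge e^{L\chi_v}$, the second
inequality in \eqref{eq.tubes} shows that the convolution gives $T$ mass at most
$$
(\rho+1)e^{-L\chi_v}\,e^{-L(\chi-\chi_v-2\vep)}=(\rho+1)e^{-L(\chi-2\vep)} .
$$
Now \eqref{eq.gain} follows from (E1) and \eqref{eq.V}.
\end{proof}

\subsubsection*{Conclusion}
Suppose that $p<\chi$. Choose $\vep$, $L$, $M$ and $N$, in this order, as above. For $n\le m<Cn$ and $k\in[m+M-L^2,m+M)$, let
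$\gamma_{m,k}$ be the probability that $[Z]_m$ is periodic and satisfies \eqref{eq.gain}. Note that
$\EE H_k([Z]_m)=H([Z]_{k+L}\mid[Z]_k)$. Thus \eqref{eq.regular}, \eqref{eq.always} and \eqref{eq.gain} give
$$
\frac1LH\big([Z]_{k+L}\mid[Z]_k\big)\ge p+(\chi-p)\gamma_{m,k}-O(\sqrt\vep)-O(1/L).
$$
Average over all pairs $(m,k)$ and let $n\to\infty$. The left-hand side telescopes and, by \eqref{eq.growth}, its average
converges to $p$. By Lemmas~\ref{l.many} and~\ref{l.gain}, the average of $\gamma_{m,k}$ is at least $c-O(1/L)$. Hence
$$
(\chi-p)\,c\le O(\sqrt\vep)+O(1/L).
$$
Since $c$ does not depend on $\vep$ or $L$, this is impossible if $\vep$ is small and $L$ is large. This contradiction proves
Proposition~\ref{p.main}.

\subsection{Proof of Theorem~\ref{t.slices}}\label{ss.slices}

We adapt Misiurewicz's proof of the variational principle~\cite{Mis76}. Suppose that the $\limsup$ in the statement is larger
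than some $\delta>0$. We must show that $\delta\le\htop(X)-\chi(W)$.

For infinitely many $n$ there are $y_n\in W$ and $F_n\subset\tilde X\cap\pi_W^{-1}(y_n)$, separated as in the definition of
$N_n$, with $\#F_n\ge e^{\delta n}$. Let $\xi_n$ be uniformly distributed in $F_n$. Along a subsequence, the average over
$0\le t<n$ of the laws of $A^t\xi_n$ modulo $\ZZ^d$ converges to an invariant probability measure $\mu$ on $X$.

Choose a translate $Q$ of $[0,1)^d$ whose boundary projects to a $\mu$-null set. Given $x\in\TT^d$, let $x_t\in Q$ represent
$A^tx$ and let $a_t=Ax_t-x_{t+1}$. These vectors lie in a finite set $\cA\subset\ZZ^d$, and $a_0$ is locally constant outside
a closed $\mu$-null set $\Delta$. Let $\kappa_0$ be Haar distributed and independent of $x$. If $x$ has law $\mu$, we obtain a
digit process. For every $x$, since $W$ is a sum of blocks,
$$
\ell_n=A^nx_0-x_n\qquad\text{and}\qquad z_t^W=\kappa_t^{-1}\pi_Wx_t .
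$$

We claim that this process has $f(W)\ge\delta$. To see this, first take $x=\xi_n$ modulo $\ZZ^d$. The integer vector
$e=\xi_n-x_0$ takes $O(1)$ values, and it determines $\pi_Wx_0$. Given $e$ and $\alpha_n$, the point
$A^n\xi_n=A^ne+\ell_n+x_n$ lies in a known translate of $Q$, which leaves $O(1)$ possibilities for $\xi_n$. So
$$
H(\alpha_n\mid\kappa_0,z_0^W)\ge H(\alpha_n\mid e)\ge\delta n-O(1).
$$
Let $\psi$ be a predictor with memory $k$. By the chain rule and \eqref{eq.recursion}, the left-hand side is at most
$k\log\#\cA+\sum_{t=k}^{n-1}\EE[-\log\psi_t(z_t^W)]$. As a function of $(x,\kappa_0)$, the quantity $-\log\psi_0(z_0^W)$ is
bounded, and it is continuous almost everywhere for $\mu\times\text{Haar}$. Dividing by $n$ and passing to the limit, we find
that its integral is at least $\delta$. The claim follows from Lemma~\ref{l.predictor}.

Next, we check that $H(\alpha_n\mid\ell_n)=o(n)$ when $x$ has law $\mu$. Fix a finite partition of $Q$ with diameter less than
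$\vep$. By \eqref{eq.bowen}, the vector $\ell_n$ and the atoms that contain $x_0$ and $x_n$ determine every $A^tx$,
$0\le t\le n$, within distance $2\vep$. So they determine $a_t$, unless $A^tx$ is within $2\vep$ of $\Delta$. The probability
of the latter event goes to zero with $\vep$. Applying (E2) to each $a_t$, we get the assertion.

Finally, decompose the law of the process into ergodic components. By Fatou's lemma, almost every component is reduced. Almost
every component has $h\le\htop(X)$, being a factor of an ergodic measure of $A\times R$ on $X\times K$. By the ergodic theorem
for negative times, the component is $\cP_0$-measurable, and so $f(W)$ is the average of its values on the components. Hence
there is an ergodic reduced digit process with $h\le\htop(X)$ and $f(W)\ge\delta$. By Proposition~\ref{p.main},
$$
\delta\le f(W)=h-p(W)\le\htop(X)-\chi(W).
$$
This proves Theorem~\ref{t.slices}.

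\section{Topological dimension of invariant sets}\label{s.dimension}

\subsection{Facts from dimension theory}

We need the following classical properties of compact metric spaces, all of which can be found in
Hurewicz, Wallman~\cite[Chapters~III, VI and~VII]{HW41}.
\begin{itemize}
\item[(D1)] Dimension is monotone and subadditive under products. The dimension of a finite union of compact sets is the
largest of their dimensions.
\item[(D2)] If $\phi:Y\to Y'$ is continuous then $\dim Y\le\dim\phi(Y)+\sup_y\dim\phi^{-1}(y)$.
\item[(D3)] Topological dimension does not exceed Hausdorff dimension.
\item[(D4)] If $\dim Y<k$ then every continuous map $Y\to\RR^k$ is a uniform limit of continuous maps that omit the origin.
\end{itemize}
By (D1), a compact subset of $\RR^d$ has the same dimension as its projection to $\TT^d$.

\subsection{Upper bound for the dimension}

Given an invariant set $X$, let $i(X)$ be the largest $i\le d_s$ with $\sigma^s_i\le\htop(X)$, and $j(X)$ be the largest
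$j\le d_u$ with $\sigma^u_j\le\htop(X)$.

\begin{theorem}\label{t.dimension}
Every invariant set satisfies $\dim P^u(\tilde X)\le j(X)$ and $\dim P^s(\tilde X)\le i(X)$. Consequently,
$\dim X\le i(X)+d_c+j(X)$.
\end{theorem}

\begin{proof}
The last claim follows from the other two and (D1), because $\tilde X$ is contained in the product of $P^s(\tilde X)$,
$P^c(\tilde X)$ and $P^u(\tilde X)$. The second claim is the first one for $A^{-1}$. To prove the first one we may assume that
$K$ is connected, since passing to a power of $A$ multiplies the entropy and the exponents by the same factor.

Let $Y=P^u(\tilde X)$. There is nothing to prove if $j(X)=d_u$. Otherwise, order the blocks in $E^u$ by non-increasing
exponent. Let $W$ be the largest initial sum of blocks with $\chi(W)\le\htop(X)$. Let $B$ be the next block and $\chi_B$ be
its exponent. Then
$$
\htop(X)<\chi(W\oplus B)\qquad\text{and}\qquad j(X)=\dim W+\Big\lfloor\frac{\htop(X)-\chi(W)}{\chi_B}\Big\rfloor .
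$$
For any sum of blocks $W'$ and any $y\in W'$, the slice $Y\cap\pi_{W'}^{-1}(y)$ is covered by $N_n(W',y)$ balls of radius $1$
for $|\cdot|_n$. We apply Theorem~\ref{t.slices} twice.

First, take $W'=W\oplus B$. Each slice is covered by $e^{o(n)}$ Euclidean balls of radius $e^{-n\chi_-}$. So, by (D3), the
non-empty slices have dimension zero.

Next, take $W'=W$ and let $Y_y=Y\cap\pi_W^{-1}(y)$. The set $\pi_B(Y_y)$ is covered by $e^{n(\htop(X)-\chi(W))+o(n)}$ balls of
radius $e^{-n\chi_B}$. So its Hausdorff dimension is at most $(\htop(X)-\chi(W))/\chi_B$, and (D3) gives
$\dim\pi_B(Y_y)\le j(X)-\dim W$.

The fibers of $\pi_B\mid Y_y$ are slices of the first kind. Thus (D2) yields $\dim Y_y\le j(X)-\dim W$ for every $y$. Applying
(D2) to $\pi_W\mid Y$, we conclude that $\dim Y\le j(X)$.
\end{proof}

\section{Invariant sets with small entropy}\label{s.examples}

We now show that Theorem~\ref{t.dimension} cannot be improved. As in the constructions of Hancock~\cite{Han78} and
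Przytycki~\cite{Prz80}, we iterate a disk and correct it at regular time intervals. Our corrections push the disk into a
skeleton of the integer lattice, in the manner of Federer, Fleming~\cite{FF60}. For curves, the outcome is akin to the
recurrent sets of Dekking~\cite{Dek82}.

\subsection{Disks in the unstable subspace}

\begin{proposition}\label{p.disk}
There is $r_1>0$, depending only on $A$, with the following property. Let $\Omega$ be a closed ball in a $j$-dimensional
subspace of $E^u$, and let $\vep>0$. Then there is a continuous map $\gamma:\Omega\to E^u$ such that
\begin{itemize}
\item[(a)] $|\gamma(t)-t|\le r_1$ for every $t\in\Omega$;
\item[(b)] for every bounded set $\Delta\subset E^s\oplus E^c$, the closure in $\TT^d$ of the forward orbit of
$\gamma(\Omega)+\Delta$ has topological entropy at most $\sigma^u_j+\vep$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $S$ be the union of the $j$-dimensional faces of the cubes $\ell+[0,1]^d$, $\ell\in\ZZ^d$, and let $r$ be $1$ plus the
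diameter of $[0,1]^d$. Every continuous map $\Omega\to\RR^d$ is within distance $r$ of a continuous map $\Omega\to S$. Indeed,
first approximate it by a Lipschitz map. The image then misses an interior point of every face of dimension larger than $j$.
Project radially from such points to the boundary, in the faces of dimension $d,d-1,\dots,j+1$ successively. At each step the
map remains Lipschitz and no point leaves its closed cube.

Fix a large $N$, with $e^{-N\chi_-}\le1/2$. Choose $g_0:\Omega\to S$ within distance $r$ of the inclusion and, inductively,
$g_{n+1}:\Omega\to S$ within distance $r$ of $P^uA^Ng_n$. Each $g_n$ takes values within distance $r$ of $E^u$, and $A$ does
not expand $E^s\oplus E^c$. So
\begin{equation}\label{eq.step}
|g_{n+1}-A^Ng_n|\le2r .
\end{equation}
The maps $A^{-Nn}P^ug_n$ converge uniformly to a continuous map $\gamma:\Omega\to E^u$, and summing a geometric series gives
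$|A^{Nn}\gamma-P^ug_n|\le r$. Hence (a) holds with $r_1=2r$, and
\begin{equation}\label{eq.shadow}
|A^{Nn}\gamma-g_n|\le2r\quad\text{for every }n\ge0 .
\end{equation}

Say that a $j$-face $Q'$ \emph{follows} a $j$-face $Q$ if the distance from $Q'$ to $A^N(Q)$ is at most $2r$. The set $A^N(Q)$
is contained in a $j$-dimensional ellipsoid with semi-axes $O(e^{N\chi^u_1}),\dots,O(e^{N\chi^u_j})$. So every face has at
most $C_0e^{N\sigma^u_j}$ followers, where $C_0$ depends only on $A$.

Let $\Lambda\subset\TT^d$ be the forward orbit of $\gamma(\Omega)+\Delta$ under $A^N$, and let $r'=2r+\sup_{y\in\Delta}|y|$.
By \eqref{eq.step} and \eqref{eq.shadow}, every point of $\Lambda$ has a lift $x$ for which there are faces $Q_0,Q_1,\dots$,
each following the previous one, such that $A^{Nn}x$ is within distance $r'$ of $Q_n$ for all $n$. This property is preserved
when $x$ is translated by $\ell\in\ZZ^d$ and $Q_n$ is translated by $A^{Nn}\ell$. So we may take $x\in[0,1]^d$.

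Then the number of possibilities for $Q_n$ is at most a constant times $(C_0e^{N\sigma^u_j})^n$. Once $Q_n$ is given, both $x$
and $A^{Nn}x$ are confined to sets of bounded diameter. Subdivide these two sets into pieces of diameter $\delta$. By
\eqref{eq.bowen}, we find that $\Lambda$ has an $(n,2\delta)$-spanning set for $A^N$ with at most
$C_1(C_0e^{N\sigma^u_j})^n$ elements, where $C_1$ depends on $\delta$ and $r'$ but not on $n$. So the entropy of $A^N$ on
$\overline\Lambda$ is at most $N\sigma^u_j+\log C_0$.

The set in (b) is the union of the sets $A^t(\overline\Lambda)$, $0\le t<N$. Hence its entropy for $A$ is at most
$\sigma^u_j+(\log C_0)/N$, and it suffices to take $N$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{main.formula}}

Let $X$ be an invariant set with $\dim X\ge k$. By Theorem~\ref{t.dimension}, there are $i\le i(X)$ and $j\le j(X)$ with
$i+j=k-d_c$. Then $\htop(X)\ge\max\{\sigma^s_i,\sigma^u_j\}$. This proves that the infimum is at least the right-hand side.

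For the converse, fix $i$ and $j$ with $i+j=k-d_c$, and $\vep>0$. Choose subspaces $F^s\subset E^s$ and $F^u\subset E^u$ with
dimensions $i$ and $j$, and let $F=F^s\oplus E^c\oplus F^u$. We may suppose that the same $r_1$ serves for $A$ and $A^{-1}$.
Let $\Omega^s$, $\Omega^c$, $\Omega^u$ and $\Omega$ be the closed balls of radius $2r_1+1$ around the origin in $F^s$, $E^c$,
$F^u$ and $F$. Let $\gamma^u:\Omega^u\to E^u$ and $\gamma^s:\Omega^s\to E^s$ be given by Proposition~\ref{p.disk} for $A$ and
$A^{-1}$, respectively. Define
$$
\Gamma:\Omega\to\RR^d,\qquad\Gamma(t)=\gamma^s(P^st)+P^ct+\gamma^u(P^ut),
$$
and let $X$ be the closure in $\TT^d$ of the full orbit of $\Gamma(\Omega)$.

We claim that $\dim\Gamma(\Omega)\ge k$, and so $\dim X\ge k$. Otherwise, by (D4), there is a continuous map
$\phi:\Gamma(\Omega)\to F\setminus\{0\}$ within distance $1$ of $\pi_F$. Since $|\Gamma(t)-t|\le2r_1$, the map
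$t\mapsto t-\phi(\Gamma(t))$ sends $\Omega$ to itself. It has no fixed point, which contradicts Brouwer's theorem.

To bound the entropy, write $X=X^+\cup X^-$, where $X^+$ and $X^-$ are the closures of the forward and the backward orbit.
The set $\Gamma(\Omega)$ is contained in $\gamma^u(\Omega^u)+\Delta$, with $\Delta=\gamma^s(\Omega^s)+\Omega^c$. So $A$ has
entropy at most $\sigma^u_j+\vep$ on $X^+$. Likewise, $A^{-1}$ has entropy at most $\sigma^s_i+\vep$ on $X^-$. Since
$A^{\pm1}(X^\pm)\subset X^\pm$, every ergodic measure on $X$ is carried by $X^+$ or by $X^-$. The variational principle gives
$$
\htop(X)\le\max\{\sigma^s_i,\sigma^u_j\}+\vep .
$$
As $\vep$ is arbitrary, Theorem~\ref{main.formula} follows.

\subsection{Proof of Corollary~\ref{main.anosov}}

By the theorem of Franks and Manning~\cite{Man74}, $A$ is hyperbolic and $g$ is topologically conjugate to $A$. Conjugacies
preserve entropy, dimension and transitivity, so we may take $g=A$. A compact metric space is totally disconnected if and only
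if it has dimension zero, and so the last claim is the case $k=1$ of the formula. It remains to show that every invariant set
$X$ is contained in transitive invariant sets with entropy arbitrarily close to $\htop(X)$.

By Bowen~\cite{Bow70}, $A$ is the image of a mixing one-step shift of finite type $\Sigma$ under a bounded-to-one factor map.
The pre-image $\Sigma'$ of $X$ has entropy $\htop(X)$. Fix $b$ such that any two words of $\Sigma$ can be joined by a word of
length $b$. Let $\Sigma_n$ be the closure of the set of sequences in $\Sigma$ formed by words of $\Sigma'$ of length at least
$n$, separated by connecting words of length $b$. This subshift contains $\Sigma'$. It is transitive, because any two finite
concatenations of this kind can be joined.

Given $\delta>0$ there is $C_\delta$ such that $\Sigma'$ has at most $C_\delta e^{m(\htop(X)+\delta)}$ words of length $m$, for
every $m$. A word of length $T$ of $\Sigma_n$ meets at most $T/n+2$ connecting words. Counting their positions, their contents
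and the intermediate words, we get that the entropy of $\Sigma_n$ is at most $\htop(X)+\delta+o(1)$ as $n\to\infty$. So the
images of the $\Sigma_n$ in $\TT^d$ have the required properties.

\appendix

\section{Separation of lattice vectors}\label{app.separation}

Here we prove Lemma~\ref{l.separation}. Choose a left eigenvector of $A$ with entries in $\ZZ[\lambda]$, for some eigenvalue
$\lambda$, and consider its Galois conjugates. They define linear forms $\ell\mapsto\ell_\lambda$, one for each eigenvalue.
We have $\ell=\sum_\lambda\ell_\lambda e_\lambda$, where the $e_\lambda$ are complex eigenvectors. If $\ell\in\ZZ^d$ is
non-zero then the $\ell_\lambda$ are conjugate non-zero algebraic integers, and so their product has modulus at least $1$.
Therefore,
\begin{equation}\label{eq.liouville}
|\ell_\lambda|\ge c'|\ell|^{1-d}\quad\text{for every }\lambda,
\end{equation}
where $c'>0$ depends only on $A$.

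Fix a unit eigenvector $v\in W$ of $D$, with eigenvalue $e^{\chi_v}$. For $|\lambda|=e^{\chi_v}$, the group $K$ acts on
$e_\lambda$ by a character $\omega_\lambda$ with $\omega_\lambda(R)=\lambda/|\lambda|$. These characters are pairwise
distinct. Extending the inner product bilinearly, we have $|\pi_W\kappa^{-1}P^u\ell|\ge|g_\ell(\kappa)|$, where
$$
g_\ell(\kappa)=\langle\kappa^{-1}P^u\ell,v\rangle
=\sum_{|\lambda|=e^{\chi_v}}\ell_\lambda\,\langle e_\lambda,v\rangle\,\omega_\lambda(\kappa)^{-1}.
$$
The numbers $\langle e_\lambda,v\rangle$ do not all vanish, because $v$ is in the span of these $e_\lambda$.

Since $K$ is a torus, there is a homomorphism $\iota$ from the unit circle to $K$ such that the characters
$\omega_\lambda\circ\iota$ are still pairwise distinct. Fix $\kappa$. Up to a power of $\zeta$, the function
$\zeta\mapsto g_\ell(\kappa\,\iota(\zeta))$ is a polynomial whose degree is bounded by some $b\ge1$ independent of $\kappa$
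and $\ell$. By \eqref{eq.liouville}, it has a coefficient of modulus at least $c''|\ell|^{1-d}$, with $c''>0$ also independent
of $\kappa$ and $\ell$.

Write this polynomial as $a\prod_i(\zeta-\zeta_i)$. Its coefficients are bounded by $2^b|a|\prod_i\max\{1,|\zeta_i|\}$. If
$|\zeta|=1$ and $\zeta$ is at distance at least $\delta\in(0,1)$ from every root, then
$|\zeta-\zeta_i|\ge(\delta/2)\max\{1,|\zeta_i|\}$ for every $i$. The remaining points of the circle form a set of measure
$O(\delta)$. Integrating over $\kappa$, we conclude that
$$
|g_\ell(\kappa)|\ge(\delta/4)^b\,c''|\ell|^{1-d}
$$
outside a set of Haar measure $O(\delta)$. There are $O(e^{dc_0n})$ integer vectors with $|\ell|\le e^{c_0n}$. Taking
$\delta=e^{-(d+1)c_0n}$, the union of their exceptional sets has measure $O(e^{-c_0n})$. Thus the lemma holds for any
$c_1>\big(b(d+1)+d-1\big)c_0$.

\begin{thebibliography}{99}

\bibitem{Bow70}
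R.~Bowen.
Markov partitions and minimal sets for Axiom A diffeomorphisms.
\emph{Amer. J. Math.}, 92:907--918, 1970.

\bibitem{Dek82}
F.~M. Dekking.
Recurrent sets.
\emph{Adv. Math.}, 44:78--104, 1982.

\bibitem{Fat89}
A.~Fathi.
Expansiveness, hyperbolicity and Hausdorff dimension.
\emph{Comm. Math. Phys.}, 126:249--262, 1989.

\bibitem{FF60}
H.~Federer and W.~Fleming.
Normal and integral currents.
\emph{Ann. of Math.}, 72:458--520, 1960.

\bibitem{FH09}
D.-J. Feng and H.~Hu.
Dimension theory of iterated function systems.
\emph{Comm. Pure Appl. Math.}, 62:1435--1500, 2009.

\bibitem{Fra77}
J.~Franks.
Invariant sets of hyperbolic toral automorphisms.
\emph{Amer. J. Math.}, 99:1089--1095, 1977.

\bibitem{Han78}
S.~G. Hancock.
Construction of invariant sets for Anosov diffeomorphisms.
\emph{J. London Math. Soc.}, 18:339--348, 1978.

\bibitem{Hir70}
M.~Hirsch.
On invariant subsets of hyperbolic sets.
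In \emph{Essays on Topology and Related Topics}, pages 126--135. Springer, 1970.

\bibitem{Hoc14}
M.~Hochman.
On self-similar sets with overlaps and inverse theorems for entropy.
\emph{Ann. of Math.}, 180:773--822, 2014.

\bibitem{HW41}
W.~Hurewicz and H.~Wallman.
\emph{Dimension Theory}.
Princeton University Press, 1941.

\bibitem{Irw86}
M.~C. Irwin.
H\"older continuous paths and hyperbolic toral automorphisms.
\emph{Ergodic Theory Dynam. Systems}, 6:241--257, 1986.

\bibitem{JR21}
T.~Jordan and A.~Rapaport.
Dimension of ergodic measures projected onto self-similar sets with overlaps.
\emph{Proc. London Math. Soc.}, 122:191--206, 2021.

\bibitem{KS96}
A.~Katok and R.~Spatzier.
Invariant measures for higher-rank hyperbolic abelian actions.
\emph{Ergodic Theory Dynam. Systems}, 16:751--778, 1996.

\bibitem{LY85}
F.~Ledrappier and L.-S. Young.
The metric entropy of diffeomorphisms. II. Relations between entropy, exponents and dimension.
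\emph{Ann. of Math.}, 122:540--574, 1985.

\bibitem{Man79}
R.~Ma\~n\'e.
Orbits of paths under hyperbolic toral automorphisms.
\emph{Proc. Amer. Math. Soc.}, 73:121--125, 1979.

\bibitem{Man74}
A.~Manning.
There are no new Anosov diffeomorphisms on tori.
\emph{Amer. J. Math.}, 96:422--429, 1974.

\bibitem{Mis76}
M.~Misiurewicz.
A short proof of the variational principle for a $\ZZ_+^N$ action on a compact space.
\emph{Ast\'erisque}, 40:147--157, 1976.

\bibitem{Prz80}
F.~Przytycki.
Construction of invariant sets for Anosov diffeomorphisms and hyperbolic attractors.
\emph{Studia Math.}, 68:199--213, 1980.

\bibitem{Rap23}
A.~Rapaport.
Dimension of diagonal self-affine sets and measures via non-conformal partitions.
arXiv:2309.03985.

\bibitem{Shm19}
P.~Shmerkin.
On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions.
\emph{Ann. of Math.}, 189:319--391, 2019.

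\bibitem{Urb85}
M.~Urba\'nski.
On the capacity of a continuum with a non-dense orbit under a hyperbolic toral automorphism.
\emph{Studia Math.}, 81:37--51, 1985.

\bibitem{VY17}
M.~Viana and J.~Yang.
Measure-theoretical properties of center foliations.
In \emph{Modern Theory of Dynamical Systems}, volume 692 of \emph{Contemp. Math.} Amer. Math. Soc., 2017.

\end{thebibliography}

\end{document}
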